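\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cp}{\mathbb{P}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\bz}{\overline{z}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}

\title[Orthogonal complex structures]{Null directions and orthogonal
complex structures on the punctured six-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borisov, Salamon and Viaclovsky proved that a finite energy orthogonal
complex structure on the complement of a finite set in $S^6$ is
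conformally equivalent to a warped product defined by a rational
function. Their proof rests on the classification of threefolds of
order one in the $6$-quadric. We give a short direct proof, in which a
degree argument locates the null directions of the twistor graph and
two differentiations then produce the warped product. No energy
assumption is needed to obtain the warped product form. The defining
meromorphic function is rational exactly when the graph has finite area.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An integrable almost complex structure on a Riemannian manifold is
called an \emph{orthogonal complex structure}, or OCS, if it acts
isometrically on every tangent space. Only the conformal class of the
metric matters. Wood \cite{Wood} showed that every OCS on $\rr^4$ is
constant, and Salamon and Viaclovsky \cite{SV} extended this, up to
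conformal equivalence, to complements of closed sets of zero length.
The round $S^6$ carries no OCS, by Blanchard \cite{Bla} and LeBrun
\cite{LeB}. But once a point is removed there are many, as Baird and
Wood found \cite{BW95}.

The examples that concern us are the following. Give $\rr^6=\cc^3$
coordinates $z^1,z^2,z^3$, and let $f\colon\cc\to\cp^1$ be holomorphic.
Write $f=[a,b]$, where $a,b$ are entire functions of $z^3$ with no
common zero. The \emph{warped product} $J_f$ is the OCS on $\rr^6$
whose $(1,0)$-forms are spanned by
\begin{equation}\label{forms}
a\,dz^1-b\,d\bz^2,\qquad a\,dz^2+b\,d\bz^1,\qquad dz^3.
\end{equation}
It preserves the splitting $\rr^4\oplus\rr^2$, is standard on $\rr^2$,
and acts on $\rr^4$ as the linear structure labelled by $f(z^3)$.

\begin{definition}
Let $J$ be an OCS on $S^6\setminus K$, with $K$ finite. Following
\cite{BSV}, we say that $J$ has \emph{finite energy} if
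\begin{equation}\label{energy}
\int_{S^6\setminus K}\|\nabla J\|^6\,dV<\infty
\end{equation}
for the round metric. We say that $J$ has \emph{finite area} if its
graph in the twistor bundle of $S^6$ has finite $6$-dimensional volume.
This bundle is compact, so any Riemannian metric on it may be used.
\end{definition}

Finite energy implies finite area. Indeed, in the Levi-Civita splitting
the section $J$ has differential $v\mapsto(v,\nabla_vJ)$, so its
Jacobian is at most $(1+\|\nabla J\|^2)^3$. The next statement
therefore contains the main theorem of Borisov, Salamon and Viaclovsky
\cite[Theorem 1.2]{BSV}, which assumes finite energy throughout.

\begin{theorem}\label{main}
Let $K\subset S^6$ be finite, and let $J$ be an OCS of class $C^1$ on
$S^6\setminus K$.
\begin{enumerate}
\item[(i)] Some conformal transformation of $S^6$ sends a point of $K$
to $\infty$ and carries $J$ to the restriction of a warped product
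$J_f$. The function $f$ is rational if and only if $J$ has finite area.
In particular, it is rational if $J$ has finite energy.
\item[(ii)] The function $f$ is constant precisely when $J$ is
conformally equivalent to the standard structure of $\cc^3$.
\item[(iii)] The complex manifold $(\rr^6,J_f)$ is biholomorphic to
$\cc^3$, and the Euclidean metric on it is cosymplectic, meaning that
its K\"ahler form is co-closed. If $f$ is not constant, then on no
non-empty open set is this metric conformal to a K\"ahler metric.
\end{enumerate}
\end{theorem}

The argument of \cite{BSV} uses \eqref{energy} only to obtain finite
area. It matters that we cover this weaker hypothesis, because the
integral \eqref{energy}, taken literally, turns out always to diverge;
see Remark~\ref{diverge}.

In \cite{BSV}, finite area and the theorems of Bishop \cite{Bis} and
Chow show that the closure of the graph is an algebraic threefold of
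bidegree $(1,p)$ in the $6$-quadric. Such threefolds are classified in
a separate paper of Borisov and Viaclovsky \cite{BV}, and the proof
proceeds by examining how each type can meet the twistor fibers. That
route also yields a result on algebraic threefolds with a larger
exceptional set \cite[Theorem 1.6]{BSV}, which we neither use nor
reprove. For periodic structures on $\rr^6$, the warped product form
was obtained by Khan, Yang and Zheng \cite{KYZ}, and flat tori of all
dimensions have recently been treated by Wang, Yau and Zheng
\cite{WYZ}. Both papers rely on compactness of the torus. We know of no
earlier proof of the warped product form without a growth or
periodicity condition.

Here is an outline of our proof. We work on the graph $X$ itself, which
is smooth, and never take its closure. Since $X$ is K\"ahler and
$H^2(X,\rr)=0$, its compact analytic subsets are finite. Consequently,
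when a twistor fiber is deformed inside the quadric, it remains
transverse to $X$ so long as it avoids the fibers over $K$. It follows
that every line of the quadric tangent to $X$ meets a fiber over $K$
(Proposition~\ref{null}). This forces $J$, after a conformal
transformation, to be constant along a family of affine $4$-planes, and
these must be parallel. The only complex analysis needed for this is
the identity theorem, Stokes' theorem on analytic sets, and the degree
of a finite holomorphic map.

Section~\ref{back} fixes notation, and Section~\ref{warp} contains the
explicit calculations for $J_f$. The classification is carried out in
Section~\ref{graphs}.

\section{Background}\label{back}

The material of this section is standard. We use the matrix model of
\cite[Section 7]{BSV}; see \cite{Slu} for the geometry of the fibration.

\subsection{The twistor fibration}
For $\xi,W\in\cc^4$, put $\xi\cdot W=\sum\xi_iW_i$ and
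$\xi^\perp=\{W:\xi\cdot W=0\}$. To $x=(z^1,z^2,z^3)\in\rr^6$ we attach
the skew-symmetric matrix
\[
M(x)=\begin{pmatrix}
0&-z^3&-z^2&-z^1\\
z^3&0&-\bz^1&\bz^2\\
z^2&\bz^1&0&-\bz^3\\
z^1&-\bz^2&\bz^3&0
\end{pmatrix},
\qquad M(x)^*M(x)=|x|^2I.
\]
The real linear map $M$ identifies $\rr^6\otimes\cc$ with the space of
all complex skew-symmetric $4\times4$ matrices. For $\xi\ne0$,
\begin{equation}\label{iso}
\rr^6\to\xi^\perp,\qquad v\mapsto M(v)\xi
\end{equation}
is a real linear isomorphism that multiplies lengths by $|\xi|$.
Pulling back multiplication by $i$ gives a linear OCS $J_\xi$ on
$\rr^6$. The map $[\xi]\mapsto J_\xi$ is the usual diffeomorphism from
$\cp^3$ to the space $\SO(6)/\mathrm{U}(3)$ of positively oriented
linear OCSes, and $[1,0,0,0]$ gives the standard one.

The twistor bundle of $S^6=\rr^6\cup\{\infty\}$ is the quadric
\[
Q=\{[\xi,W]\in\cp^7:\xi\cdot W=0\},
\]
and the fibers of the projection $\pi\colon Q\to S^6$ are
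\[
F_x=\{[\xi,M(x)\xi]\}\quad(x\in\rr^6),\qquad F_\infty=\{[0,W]\}.
\]
The point $[\xi,M(x)\xi]$ represents the structure $J_\xi$ at $x$.

\subsection{Integrability}
We include a proof of the familiar criterion (see \cite{Sal}) to make
clear that $C^1$ regularity suffices.

\begin{lemma}\label{int}
A positively oriented orthogonal almost complex structure $J$ of class
$C^1$ on an open set $\Omega\subset\rr^6$ is integrable if and only if
its graph $X\subset Q$ is a complex submanifold. In that case
$\pi\colon X\to(\Omega,J)$ is biholomorphic.
\end{lemma}

\begin{proof}
Locally, write $J=J_{\xi(x)}$ and $W=M(x)\xi$. The components of
$\eta=M(dx)\xi$ span the $(1,0)$-forms, and
\begin{equation}\label{dW}
dW=\eta+M(x)\,d\xi.
\end{equation}
If $X$ is complex, then \eqref{dW} shows that $\eta$ has type $(1,0)$
on $X$, so $\pi$ carries the complex structure of $X$ to $J$.

Conversely, let $J$ be integrable. For $(0,1)$-vectors $u,v$ we have
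$d\eta(u,v)=0$, that is, $M(u)d\xi(v)=M(v)d\xi(u)$. After a rotation,
we may assume that $\xi=(1,0,0,0)$ at a given point and $\xi_1=1$
nearby. The $(0,1)$-vectors at that point correspond to skew matrices
in the lower $3\times3$ block, which act on $\cc^3$ as cross products.
Our equation becomes $u\times d\xi(v)=v\times d\xi(u)$. The trilinear
form $\det(w,u,d\xi(v))$ is then symmetric in $u,v$ and skew in $w,u$,
so it vanishes. Hence $d\xi$ has type $(1,0)$, and so does $dW$ by
\eqref{dW}. Thus $X$ is a $C^1$ submanifold with complex tangent
spaces, and is therefore complex.
\end{proof}

\subsection{Conformal transformations}\label{conf}
For $k\in\rr^6$ and $g\in\SU(4)$, the maps sending $[\xi,W]$ to
\[
[\xi,\,W-M(k)\xi],\qquad [W,\,\xi],\qquad [g\xi,\,\overline gW]
\]
preserve $Q$ and permute the fibers. The first covers the translation
$x\mapsto x-k$. The second covers the inversion
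$x\mapsto-\overline x/|x|^2$, because
$M(x)^{-1}=M(-\overline x/|x|^2)$. The third covers the image of $g$
under the double covering $\SU(4)\to\SO(6)$. Since these maps are
biholomorphic, Lemma~\ref{int} shows that each takes the graph of an
OCS to the graph of its conformal image. Since $Q$ is compact, they
preserve finiteness of area.

\section{Warped product structures}\label{warp}

The first two parts of the next proposition, and their proofs, are
essentially those of \cite{BSV}. The third takes the place of the
theorems of Bishop and Chow.

\begin{proposition}\label{wp}
Let $f=[a,b]\colon\cc\to\cp^1$ be holomorphic.
\begin{enumerate}
\item[(i)] $J_f$ is an OCS, and $(\rr^6,J_f)$ is biholomorphic to $\cc^3$.
\item[(ii)] The Euclidean metric is cosymplectic for $J_f$. If it is
conformal to a K\"ahler metric on a non-empty open set, then $f$ is
constant.
\item[(iii)] $J_f$ has finite area if and only if $f$ is rational.
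\end{enumerate}
\end{proposition}

\begin{proof}
(i) Put $z=z^3$ and $\xi=(a,b,0,0)$. The components of $M(dx)\xi$ have
the same span as \eqref{forms}, so $J_f=J_\xi$. Its graph consists of
the points
\begin{equation}\label{graph}
[a,\,b,\,0,\,0,\,-bz,\,az,\,w_2,\,w_1],\qquad
w_1=az^1-b\bz^2,\quad w_2=az^2+b\bz^1.
\end{equation}
For fixed $z$, the map $(z^1,z^2)\mapsto w=(w_1,w_2)$ is a real linear
isomorphism, so $x\mapsto(w,z)$ is a diffeomorphism onto $\cc^3$. The
forms $dw_1,dw_2,dz$ have the same span as \eqref{forms}, which proves (i).

(ii) Split the K\"ahler form as $\omega=\omega_1+\omega_0$ according to
$\rr^4\oplus\rr^2$. The forms $\omega_1^2$ and $\omega_0$ are constant.
The coefficients of $\omega_1$ depend only on $z$, so
$d\omega_1\wedge\omega_0=0$. Hence
$\omega^2=\omega_1^2+2\omega_1\wedge\omega_0$ is closed, and
$\omega$ is co-closed.

Suppose that $d(\lambda\omega)=0$ on an open set, with $\lambda>0$.
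Then $0=d(\lambda^2\omega^2)=2\lambda\,d\lambda\wedge\omega^2$, which
gives $d\lambda=0$ and so $d\omega_1=0$. The coefficients of $\omega_1$
are then locally constant there, and $f$ is constant.

(iii) In the coordinates $(w,z)$ on \eqref{graph}, the Fubini--Study
metric has potential $\log(\rho+|w|^2)$, where
$\rho=(1+|z|^2)(|a|^2+|b|^2)$. The complex Hessian of this function has
determinant $\rho^2(\log\rho)_{z\bz}\,(\rho+|w|^2)^{-4}$. Integrating
first over $w\in\cc^2$, we find that the volume of the graph is
\[
\frac{\pi^2}6\int_\cc(\log\rho)_{z\bz}
=\frac{\pi^3}6\left(1+\frac1\pi\int_\cc
\frac{|ab'-a'b|^2}{(|a|^2+|b|^2)^2}\right).
\]
The last term in the parentheses is the average over $\cp^1$ of the
number of preimages under $f$. It is finite if $f$ is rational, and
infinite otherwise, by Picard's theorem.
\end{proof}

\section{Graphs in the 6-quadric}\label{graphs}

Let $J$ be as in Theorem~\ref{main}. As recalled in the Introduction,
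$K$ cannot be empty. After an isometry of $S^6$, we may assume that
$\infty\in K$ and that $J$ is positively oriented. Put
$K_0=K\setminus\{\infty\}$ and $\Omega=\rr^6\setminus K_0$. By
Lemma~\ref{int}, the graph $X$ of $J$ is a connected complex threefold.
It is closed in $\pi^{-1}(\Omega)$, and it meets each $F_x$ with
$x\in\Omega$ transversally in one point.

\subsection{Linear spaces transverse to the graph}
We begin with the idea by which Blanchard and LeBrun excluded an OCS on
all of $S^6$.

\begin{lemma}\label{compact}
Every compact analytic subset of $X$ is finite.
\end{lemma}

\begin{proof}
Since $H^2(X,\rr)=H^2(\Omega,\rr)=0$, the Fubini--Study form is exact on
$X$. On a compact analytic subset of dimension $d>0$, the integral of
its $d$-th power would be positive, yet zero by Stokes' theorem for
analytic sets \cite[Chapter 0, \S2]{GH}.
\end{proof}

Every complex skew-symmetric $4\times4$ matrix $A$ defines a linear space
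\[
P_A=\{[\xi,A\xi]\}\cong\cp^3
\]
in $Q\setminus F_\infty$, and $P_{M(x)}=F_x$. It lies in
$\pi^{-1}(\Omega)$ exactly when $A$ belongs to
\[
U=\{A:\det(A-M(k))\ne0\text{ for all }k\in K_0\}.
\]
This is the complement of a proper algebraic subset of $\cc^6$, so it
is connected.

We shall use the following basic fact \cite[Chapter 5, \S2]{GH}. Let
$\tau$ be a proper holomorphic map with finite fibers between complex
manifolds of equal dimension, with connected target. Then the sum of
the local degrees of $\tau$ over a fiber does not depend on the fiber.
Each local degree is a positive integer, and equals $1$ exactly where
$d\tau$ is invertible.

\begin{lemma}\label{trans}
For every $A\in U$, the space $P_A$ is transverse to $X$.
\end{lemma}

\begin{proof}
Let $Z=\{(A,p)\in U\times X:p\in P_A\}$, with projection
$\tau\colon Z\to U$. Writing $p=[\xi,W]$, we see that $Z$ is defined by
$A\xi=W$. Where $\xi_1\ne0$, say, the first of these four equations
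follows from the other three, and those can be solved for
$A_{21},A_{31},A_{41}$. Thus $Z$ is a complex manifold of dimension
$6$, and the kernel of $d\tau$ at $(A,p)$ is $T_pX\cap T_pP_A$.

The map $\tau$ is proper, because $X$ is closed in $\pi^{-1}(\Omega)$
and the spaces $P_A$ sweep out a compact subset of $\pi^{-1}(\Omega)$
as $A$ ranges over a compact subset of $U$. Its fibers $X\cap P_A$ are
finite by Lemma~\ref{compact}. For $x\in\Omega$, the fiber over $M(x)$
is a single point, at which $d\tau$ is invertible. So $\tau$ has degree
one, and $d\tau$ is invertible everywhere.
\end{proof}

This is an analytic form of a classical principle, that the focal
points of a congruence of order one are fundamental points; see for
instance \cite{DP}. For algebraic threefolds, intersection number one
with the spaces $P_A$ is the starting point of \cite{BV,BSV}.

\subsection{Null directions}
Let $(\xi,W)$ be a local holomorphic lift of $X$ to $\cc^8$. We call
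$v\in T_pX$ \emph{null} if
\[
d\xi(v)\cdot dW(v)=0.
\]
For $v\ne0$ this says that the line through $p$ in the direction $v$
lies in $Q$, so the condition does not depend on the lift. Linear
projection from the fibers over $K$ gives holomorphic maps
$\phi_k\colon X\to\cp^3$, namely
\[
\phi_\infty=[\xi],\qquad
\phi_k=[W^k],\quad\text{where }W^k=W-M(k)\xi\quad(k\in K_0).
\]

\begin{proposition}\label{null}
If $v\in T_pX$ is null, then $d\phi_k(v)=0$ for some $k\in K$.
\end{proposition}

\begin{proof}
Suppose not, and denote differentiation along $v$ by a dot. As
$d\phi_\infty(v)\ne0$, we can extend $e_1=\xi$, $e_2=\dot\xi$ to a basis
$e_1,\dots,e_4$ of $\cc^4$. The relations
\[
\xi\cdot W=0,\qquad \dot\xi\cdot W+\xi\cdot\dot W=0,\qquad
\dot\xi\cdot\dot W=0
\]
are exactly the conditions for there to be a skew-symmetric $A$ with
\begin{equation}\label{tangent}
A\xi=W,\qquad A\dot\xi=\dot W.
\end{equation}
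The entry $s=e_3\cdot Ae_4$ remains free.

Fix $k\in K_0$, and put $B_{ij}=e_i\cdot(A-M(k))e_j$. The first two
columns of $B$ represent $W^k$ and $\dot W^k$. They do not depend on
$s$, and they are linearly independent since $d\phi_k(v)\ne0$. Now
\[
\det B=\big(B_{12}B_{34}-(B_{13}B_{24}-B_{14}B_{23})\big)^2.
\]
If $B_{12}\ne0$, this vanishes for just one value of $s$. If
$B_{12}=0$, then $B_{13}B_{24}-B_{14}B_{23}$ is the only $2\times2$
minor of the first two columns that can be non-zero, so $\det B\ne0$
for every $s$. We can therefore choose $s$ so that $A\in U$. But by
\eqref{tangent}, the non-zero vector $v$ is tangent to both $X$ and
$P_A$, contrary to Lemma~\ref{trans}.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{main}]
The zero set of a quadratic form on $\cc^3$ is not contained in
finitely many lines. By Proposition~\ref{null}, at each point of $X$
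some $d\phi_k$ therefore has rank at most one. So the finitely many
analytic sets $\{\operatorname{rank}d\phi_k\le1\}$ cover the connected
manifold $X$, and one of them is all of $X$. We may assume that it is
the one with $k=\infty$, by applying the transformation
$[\xi,W]\mapsto[W^k,\xi]$ from Subsection~\ref{conf} if necessary.

If $\phi_\infty$ is constant, then $J$ is standard after a rotation.
Otherwise $d\phi_\infty$ has rank one on some open set. We can then
choose a coordinate polydisc $V\subset X$, with first coordinate $t$
ranging over a disc $\Delta$, on which
\[
\phi_\infty=[\xi(t)]
\]
for a holomorphic embedding $t\mapsto[\xi(t)]$ of $\Delta$. Primes will
denote derivatives in $t$; thus $\xi$ and $\xi'$ are everywhere
independent. Use the lift $(\xi(t),W)$ with $W=M(x)\xi(t)$, and define
a holomorphic function on $V$ by
\[
c=\xi'\cdot W.
\]

\begin{claim}\label{one}
The function $c$ depends only on $t$.
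\end{claim}

\begin{proof}
We have $dc\wedge dt=(\xi'\cdot dW)\wedge dt$. At a point where this is
non-zero, choose $v$ with $dt(v)=1$ and $\xi'\cdot dW(v)=0$. Then $v$
is null and $d\phi_\infty(v)\ne0$. By Proposition~\ref{null}, there is
a $k\in K_0$ for which $dW^k(v)$ is a multiple of $W^k$.
Differentiating $\xi\cdot W^k=0$ along $v$ now gives $\xi'\cdot W^k=0$,
that is,
\[
c=\xi'(t)\cdot M(k)\xi(t).
\]
So on the open set where $(t,c)\colon V\to\cc^2$ is a submersion, its
values lie on finitely many curves. That open set must be empty.
\end{proof}

\begin{claim}\label{two}
The curve $[\xi(t)]$ lies in a line of $\cp^3$.
\end{claim}

\begin{proof}
By Claim~\ref{one}, $V$ is an open subset of the connected complex
threefold $Y\subset Q$ formed by the disjoint affine planes
\[
Y_t=\{[\xi(t),W]:\ \xi(t)\cdot W=0,\ \ \xi'(t)\cdot W=c(t)\}
\cong\cc^2,\qquad t\in\Delta.
\]
Each $Y_t$ misses $F_\infty$ and meets any other fiber at most once.
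Hence $Y^\circ=Y\cap\pi^{-1}(\Omega)$ omits only finitely many points
of each $Y_t$. It is connected, being the complement of a proper
analytic subset of $Y$. Its closed analytic subset $X\cap Y^\circ$
contains $V$, so it is all of $Y^\circ$. Thus $Y^\circ$ is an open
subset of $X$.

Differentiate $\xi'\cdot W=c(t)$ on $Y^\circ$. Using \eqref{dW} and
$\xi'\cdot M(x)\xi'=0$, we obtain
\[
(c'-\xi''\cdot W)\,dt=\xi'\cdot dW=\xi'\cdot M(dx)\xi.
\]
The last form vanishes at no point of $Y^\circ$, because $x$ is a real
coordinate system on $X$, the map \eqref{iso} is onto $\xi^\perp$, and
$\xi'$ is not a multiple of $\xi$. So the affine function
$c'(t)-\xi''(t)\cdot W$ has at most finitely many zeros on
$Y_t\cong\cc^2$, and must be constant there. This means that $\xi''$
lies in the span of $\xi$ and $\xi'$. Then $(\xi\wedge\xi')'$ is a
multiple of $\xi\wedge\xi'$, so that span is independent of $t$.
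\end{proof}

By Claim~\ref{two} and the identity theorem, all of $\phi_\infty(X)$
lies in a line. As $\SU(4)$ acts transitively on the lines of $\cp^3$,
after a rotation we have $\phi_\infty=[\xi_1,\xi_2,0,0]$ on $X$. Then
\[
W_1=-\xi_2z^3,\qquad W_2=\xi_1z^3,
\]
so $z^3\colon X\to\cc$ is holomorphic. It is a surjective submersion,
and its fibers are connected, being copies of $\rr^4$ with finitely
many points removed. On $V$ we have
\[
c(t)=(\xi_1\xi_2'-\xi_1'\xi_2)\,z^3,
\]
where the first factor on the right is a nowhere zero function of $t$.
Thus $z^3$ is a function of $t$ there, and $d\phi_\infty$ vanishes on
$\ker dz^3=\ker dt$. By the identity theorem, $d\phi_\infty$ vanishes
on $\ker dz^3$ throughout $X$. Hence $[\xi_1,\xi_2]=f(z^3)$ for a
holomorphic map $f\colon\cc\to\cp^1$, which says that $J=J_f$ on
$\Omega$.

The rest of part (i) follows from Proposition~\ref{wp}(iii), since
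finite area is conformally invariant and is implied by finite energy.
Part (iii) is Proposition~\ref{wp}(i) and (ii). For part (ii), if $f$
is constant then $J_f$ is a rotation of the standard structure.
Conversely, a conformal equivalence with the standard structure makes
the Euclidean metric conformally K\"ahler for $J_f$ on an open set, so
$f$ is constant by part (iii).
\end{proof}

\subsection{Final remarks}

\begin{remark}
When $K=\{\infty\}$, the proof uses only isometries of $\rr^6$. So
every OCS on $\rr^6$ is isometrically equivalent to some $J_f$. This
applies to the universal cover of any complete Hermitian threefold with
flat Levi-Civita connection, the compact case being that of \cite{KYZ}.

Claim~\ref{two} expresses the fact that the affine $4$-planes
$\pi(Y_t)$ must be parallel if they are not to focus. The same kind of
reasoning appears in the Bernstein theorem of Baird and Wood
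\cite{BW88}, and in the form of a Riccati equation in \cite{KYZ}.
\end{remark}

\begin{remark}\label{diverge}
The integral \eqref{energy} diverges for every warped product, even the
standard one. Any conformal image of the round metric is $\lambda^2$
times the Euclidean metric, where $\lambda=2r/(r^2+|x-x_0|^2)$. By
Proposition~\ref{wp}(ii), its K\"ahler form $\sigma=\lambda^2\omega$
satisfies $d(\sigma^2)=4\,d\log\lambda\wedge\sigma^2$. So
$\|\nabla J_f\|$ is at least a positive constant times
$\|d\log\lambda\|$. The $L^6$ norm of a $1$-form is conformally
invariant in dimension six, and the Euclidean length of $d\log\lambda$
is asymptotic to $2/|x|$, whose sixth power is not integrable at
infinity.

In view of Theorem~\ref{main}(i), no OCS satisfies \eqref{energy} as
written. The substance of \cite[Theorem 1.2]{BSV} is thus the
classification of structures of finite area, which is what its proof
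establishes. By Theorem~\ref{main} and Proposition~\ref{wp}, these are
exactly the conformal images of the $J_f$ with $f$ rational.
\end{remark}

\end{document}
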